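\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Area forms and orientability]{Area forms and the orientability of\\
linear Weingarten fronts and CMC-1 faces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kokubu and Umehara on linear
Weingarten fronts of Bryant type: such a front is orientable, it is
co-orientable unless it is flat, and its zig-zag representation is trivial.
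A front in hyperbolic $3$-space with a unit normal field carries a
one-parameter family of complex $2$-forms without zeros, and the Weingarten
equation says that one member is real. This member orients the surface, and
the family is a homotopy which trivializes the zig-zag representation.
We also orient CMC-1 faces in de Sitter $3$-space by an explicit $2$-form,
and obtain the co-orientability of CMC-1 faces and maxfaces from the time
orientation of the ambient space.
\end{abstract}

\maketitle

\section{Introduction}
A smooth map $f$ from a surface $M^2$ to a $3$-manifold $N^3$ is a
{\it frontal} if there is a smooth field of tangent planes of $N^3$ along $f$
which contains the image of $df$. It is a {\it front} if this field can be
chosen to be an immersion $M^2\to P(T^*N^3)$. It is {\it co-orientable} if
the planes are the kernels of a smooth field of non-zero covectors.
When $f$ has singular points, co-orientability and the orientability of $M^2$
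are separate questions.

Linear Weingarten surfaces of Bryant type in hyperbolic $3$-space $H^3$ are
those which satisfy $a(H-1)+bK=0$ with $a+2b\ne0$. Their holomorphic
representation is due to G\'alvez, Mart\'\i{}nez and Mil\'an \cite{GMM}.
Kokubu and Umehara \cite{KU} studied them as fronts, both in $H^3$ and in
de Sitter $3$-space $S^3_1$. They proved that these fronts are orientable,
that the non-flat ones are co-orientable, and that the co-orientable ones
have trivial zig-zag representation. Their proof uses the holomorphic data of
\cite{GMM} and \cite{Kok}, and has three cases according to the sign of
$a/(a+2b)$. In two of them one passes to a parallel CMC-1 front, whose
singular points are isolated. The flat case needs a different argument,
together with the orientability theorem \cite[Theorem B]{KRUY}.

We shall prove all of these assertions, including the flat case, by writing
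down an area form (see Theorem \ref{thm:main}). When the Weingarten equation
is given with respect to a global normal field, the proof is pointwise linear
algebra, with no cases and no information about the singular set
(see Proposition \ref{prop:real}). To pass from local normal fields to a
global one, we use the classical analyticity of solutions of elliptic
equations.

The idea comes from special Lagrangian geometry. A complex volume form which
is real on a Lagrangian submanifold orients it (Harvey and Lawson \cite{HL}),
and forces its Maslov class, as described by Arnold \cite{A}, to vanish.
Smith \cite{S} expressed curvature equations for hypersurfaces in this way,
and the equation of flat surfaces in $H^3$ is of the kind he considered.
Burstall, Hertrich-Jeromin and Rossman \cite{BHR} wrote the linear Weingarten
condition as the vanishing of a wedge product (see also \cite[Lemma 2]{BHS}).
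Our observation is that, for Bryant type, their product is the imaginary part
of a complex form which is homotopic, through forms without zeros, to the one
that defines the Maslov class.

Kokubu and Umehara also proved that Fujimori's CMC-1 faces \cite{F}, which
need not be fronts, are orientable and co-orientable. For this they derived a
formula for the opposite hyperbolic Gauss map, and extended the unit normal
into a compactification of the two-sheeted hyperboloid. In Section
\ref{sec:face} we obtain both results from one computation at a point.
Section \ref{sec:max} treats maxfaces in the same way.

\medskip

In what follows, $M^2$ is a connected $C^\infty$ surface without boundary,
not assumed to be orientable. We write $\R^4_1$ for $\R^4$ with the inner
product $\langle x,y\rangle=-x_0y_0+x_1y_1+x_2y_2+x_3y_3$, and set
\[
H^3=\{x\in\R^4_1\,;\,\langle x,x\rangle=-1,\ x_0>0\},\qquad
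S^3_1=\{x\in\R^4_1\,;\,\langle x,x\rangle=1\}.
\]
Statements of \cite{KU} are numbered as in the arXiv version.

\section{Linear Weingarten fronts and a family of complex $2$-forms}
Let $f:M^2\to H^3$ be a front. Each point has a neighborhood $U$ with a unit
normal field $\nu:U\to S^3_1$. Thus
$\langle f,\nu\rangle=\langle df,\nu\rangle=0$, and $(f,\nu)$ is an
immersion. The {\it parallel fronts} $f_\delta$ and their unit normal fields
$\nu_\delta$ are defined on $U$ by
\begin{equation}\label{eq:parallel}
f_\delta\pm\nu_\delta=e^{\pm\delta}(f\pm\nu)\qquad(\delta\in\R).
\end{equation}
At a regular point, $d\nu=-\kappa_j\,df$ in the $j$-th principal direction.
The mean and Gaussian curvatures are $H=(\kappa_1+\kappa_2)/2$ and
$K=\kappa_1\kappa_2-1$.

\begin{definition}[cf.\ {\cite[Section 2]{KU}}]\label{def:lw}
The front $f$ is a {\it linear Weingarten front of Bryant type} if, around
each point, one can choose $U$, $\nu$ and $\delta,\epsilon\in\R$ so that
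$f_\delta$ is an immersion of $U$ whose curvatures with respect to
$\nu_\delta$ satisfy
\begin{equation}\label{eq:W}
2\epsilon(H-1)+(1-\epsilon)K=0.
\end{equation}
It is {\it flat} if one can always take $\epsilon=0$.
A front in $S^3_1$ is a linear Weingarten front of Bryant type if its normal
lines are timelike and its future-pointing unit normal field is such a front
in $H^3$.
\end{definition}

Equation \eqref{eq:W} is $a(H-1)+bK=0$ with $\epsilon=a/(a+2b)$.
We do not require the choices made on different neighborhoods to agree.

For any front, $df$ and $d\nu$ take values in the plane bundle
$E:=\{f,\nu\}^\perp$. It has a positive definite metric and the area element
$\mu(\xi,\eta):=\det(f,\nu,\xi,\eta)$, which we extend complex bilinearly.
For a $1$-form $\varphi$ with values in $E\otimes\C$, let $\det\varphi$ be the
$2$-form $(X,Y)\mapsto\mu(\varphi X,\varphi Y)$. On $U$ we put
\[
\alpha:=d(f+\nu),\qquad \beta:=d(f-\nu),\qquad
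\Omega_t:=\det\bigl(\alpha+i(\beta+t\alpha)\bigr)\quad(t\in\R).
\]

\begin{lemma}\label{lem:nonzero}
For every front and every $t\in\R$, the form $\Omega_t$ has no zeros.
\end{lemma}

\begin{proof}
Put $\beta_t:=\beta+t\alpha$. The second fundamental form
$-\langle df(X),d\nu(Y)\rangle$ is symmetric, hence so is
$\langle\alpha X,\beta_tY\rangle$. If $\Omega_t$ vanishes at a point, then
$\alpha+i\beta_t$ annihilates a complex tangent vector $X+iY\ne0$ there.
This means that $\alpha X=\beta_tY$ and $\alpha Y=-\beta_tX$, so
\[
|\alpha X|^2+|\alpha Y|^2
=\langle\alpha X,\beta_tY\rangle-\langle\alpha Y,\beta_tX\rangle=0.
\]
Then $X$ and $Y$ are annihilated by $\alpha$ and $\beta_t$, and therefore by
$df$ and $d\nu$. This is impossible, since $(f,\nu)$ is an immersion.
\end{proof}

\begin{lemma}\label{lem:real}
At a regular point of $f_\delta$, the front $f_\delta$ satisfies \eqref{eq:W}
if and only if the form $\Omega_t$ of $(f,\nu)$ is real for
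$t=e^{2\delta}\epsilon$.
\end{lemma}

\begin{proof}
We have
\[
\Im\Omega_t(X,Y)=\mu(\alpha X,\beta Y)+\mu(\beta X,\alpha Y)
+2t\,\mu(\alpha X,\alpha Y).
\]
Passing to $f_\delta$ preserves $\mu$ and replaces $(\alpha,\beta)$ by
$(e^\delta\alpha,e^{-\delta}\beta)$. On the right-hand side, this has the same
effect as multiplying $t$ by $e^{2\delta}$. So we may assume $\delta=0$.
In the $j$-th principal direction, $\alpha=(1-\kappa_j)df$ and
$\beta=(1+\kappa_j)df$. Hence
\begin{align*}
\Im\Omega_t
&=\bigl(2-2\kappa_1\kappa_2+2t(1-\kappa_1)(1-\kappa_2)\bigr)\det df\\
&=-2\bigl(2t(H-1)+(1-t)K\bigr)\det df.\qedhere
\end{align*}
\end{proof}

\section{Orientability and co-orientability of linear Weingarten fronts
of Bryant type}

\subsection{The area form and the zig-zag representation}
Suppose that $\nu$ is defined on all of $M^2$. By Lemma \ref{lem:nonzero}, the
quotient of $2$-forms
\[
\psi_t:=\Omega_t/\overline{\Omega_t}:M^2\to S^1\subset\C
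\]
is a well-defined map, whether or not $M^2$ is orientable. Since
$\Omega_0=2i\det(df-i\,d\nu)$, the degree of $\psi_0$ along a loop is the
Maslov index of the loop in the sense of \cite{A}. Up to a normalizing factor,
this homomorphism on $\pi_1(M^2)$ is the {\it zig-zag representation}
$\sigma_f$ (cf.\ \cite{LLR}, \cite{SUY1} and \cite{SUY2}; the comparison with
the count of zigs and zags is recalled in the appendix).
If we regard $\nu$ as a front in $S^3_1$ with normal $f$, then $\psi_0$ is
replaced by its conjugate. So $\sigma_f$ and $\sigma_\nu$ are trivial if
$\psi_0$ is homotopic to a constant.

\begin{proposition}\label{prop:real}
Let $f:M^2\to H^3$ be a front with a global unit normal field $\nu$, and
suppose that $\Omega_\epsilon$ is real on $M^2$ for some $\epsilon\in\R$.
Then $M^2$ is orientable, and $\sigma_f$ and $\sigma_\nu$ are trivial.
\end{proposition}

\begin{proof}
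The real $2$-form $\Omega_\epsilon$ has no zeros, so it orients $M^2$.
As $t$ runs from $0$ to $\epsilon$, the maps $\psi_t$ form a homotopy from
$\psi_0$ to $\psi_\epsilon\equiv1$.
\end{proof}

\subsection{From local to global normal fields}
To continue the equation from one neighborhood to the next, we use the
following classical theorem.

\begin{fact}[Bernstein \cite{B}, Hopf \cite{H}]\label{fact:analytic}
Let $w(x,y)$ be a $C^\infty$ solution of $\Phi(x,y,w,Dw,D^2w)=0$, where $\Phi$
is real analytic. If the linearization of the equation at $w$ is elliptic,
then $w$ is real analytic.
\end{fact}

\begin{lemma}\label{lem:analytic}
Let $f:M^2\to H^3$ be a linear Weingarten front of Bryant type. Then $M^2$ has
a real analytic structure in which $f$ and its local unit normal fields are
analytic.
\end{lemma}

\begin{proof}
Write the immersion $f_\delta$ of Definition \ref{def:lw} locally as a graph
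$w(x,y)$ in analytic coordinates of $H^3$. Then \eqref{eq:W} is an analytic
second order equation for $w$. It is elliptic, because its left-hand side
$W=\epsilon(\kappa_1+\kappa_2-2)+(1-\epsilon)(\kappa_1\kappa_2-1)$ satisfies
\[
\frac{\partial W}{\partial\kappa_1}\,\frac{\partial W}{\partial\kappa_2}
=1+(1-\epsilon)W=1>0.
\]
By Fact \ref{fact:analytic} and \eqref{eq:parallel}, $f$ and $\pm\nu$ are
analytic functions of $(x,y)$. Conversely, $x$ and $y$ are analytic functions
of $(f,\nu)$. Hence any two such charts are analytically compatible.
\end{proof}

We also recall that {\it a surface in $H^3$ with distinct constant principal
curvatures has $K=0$}. Indeed, let $\theta_1,\theta_2$ be an orthonormal
principal coframe with connection form $\rho$. The Codazzi equations reduce to
$(\kappa_1-\kappa_2)\,\rho\wedge\theta_j=0$ for $j=1,2$, so $\rho=0$.

\begin{theorem}[\cite{KU}, \cite{KRUY}]\label{thm:main}
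Let $f$ be a linear Weingarten front of Bryant type defined on $M^2$, either in
$S^3_1$, or in $H^3$ with at least one regular point. Then
\begin{enumerate}
\item[(1)] $M^2$ is orientable,
\item[(2)] $f$ is co-orientable unless it is a flat front in $H^3$, and
\item[(3)] if $f$ is co-orientable, then $\sigma_f$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $f:M^2\to H^3$ be co-orientable, with or without regular points.
By Lemma \ref{lem:real}, for one of the two global unit normal fields and some
$\epsilon$, the form $\Omega_\epsilon$ is real on a non-empty open set. By
Lemma \ref{lem:analytic} it is real on $M^2$, so Proposition \ref{prop:real}
gives (1) and (3). This also settles the case of $S^3_1$: there the
future-pointing unit normal field is globally defined, and is a co-orientable
front in $H^3$ whose normal is the given front.

Now let $f:M^2\to H^3$ be non-co-orientable. We must show that $f$ is flat and
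that $M^2$ is orientable. The unit normal vectors of $f$ form a connected
double covering $\hat M^2$ of $M^2$, on which the lift of $f$ has the
tautological normal field $\hat\nu$. By the first paragraph, some
$\Omega_\epsilon$, formed with $\hat\nu$ or $-\hat\nu$, is real on all of
$\hat M^2$. In other words, {\it $\Omega_\epsilon$ is real for both choices of
the local unit normal field of $f$.} By Lemma \ref{lem:real},
\[
2\epsilon(\pm H-1)+(1-\epsilon)K=0
\]
holds with both signs on the regular set.

Suppose $\epsilon\ne0$. Then $H=0$ and $(1-\epsilon)K=2\epsilon$, so $K$ is a
non-zero constant. The principal curvatures are therefore constant, hence
equal, hence zero. Thus $d\hat\nu=0$ on a non-empty open set, and $\hat\nu$ is
constant by Lemma \ref{lem:analytic}. This is absurd, since $\hat\nu$ takes
opposite values at the two points of a fiber.

So $\epsilon=0$, and $f$ is flat. Being real, $\Omega_0$ equals
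$\det\alpha-\det\beta$. Replacing $\nu$ by $-\nu$ exchanges $\alpha$ and
$\beta$ and changes the sign of $\mu$, so it leaves this form unchanged.
Hence $\Omega_0$ is a real $2$-form on all of $M^2$, and it has no zeros by
Lemma \ref{lem:nonzero}.
\end{proof}

\begin{remark}
The existence of a regular point is a standing assumption in \cite{KU}, and it
cannot be dropped. The constant map from the projective plane $P(T^*_xH^3)$ to
$x$ is a non-co-orientable front, and its local parallel fronts are pieces of
geodesic spheres, which are of Bryant type.
\end{remark}

\begin{remark}
The co-orientability statement \cite[Theorem 2.6]{KU} also allows
neighborhoods on which $a+2b=0$. This is the {\it horo-flat} equation
$(1-\kappa_1)(1-\kappa_2)=0$, that is, $\det\alpha=0$, and it can be included
as follows. If a connected neighborhood of Bryant type meets a horo-flat one,
then it is itself horo-flat, by Lemma \ref{lem:analytic}. So a front covered by
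neighborhoods of the two kinds is either of Bryant type or horo-flat near every
point. In the second case, the local normal fields with $\det\alpha=0$ agree on
overlaps. Otherwise a parallel immersion would have the distinct constant
principal curvatures $1$ and $-1$ on an open set, with $K=-2\ne0$.
\end{remark}

\section{Orientability and co-orientability of CMC-1 faces}\label{sec:face}
We write the vector $x_0e_0+x_1e_1+x_2e_2+x_3e_3\in\R^4_1$ as the Hermitian
matrix
\[
\begin{pmatrix}x_0+x_3&x_1+ix_2\\ x_1-ix_2&x_0-x_3\end{pmatrix}.
\]
The action $X\mapsto AXA^*$ of $A\in SL(2,\C)$ preserves the inner product,
the volume element and the time orientation of $\R^4_1$.

Following \cite[Section 4]{KU}, a {\it CMC-1 face} is a smooth map
$f:M^2\to S^3_1$ with dense regular set, such that $M^2$ is covered by charts
$z=x+iy$ in which
\[
f=Fe_3F^*,\qquad F_z\ne0,\qquad \det F_z=0
\]
for a holomorphic function $F(z)$ with values in $SL(2,\C)$. We call these
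charts {\it adapted}. Their transition maps are only assumed to be smooth.

The matrix $N:=F^{-1}F_z$ is non-zero, and its trace and determinant vanish.
So at each point one of its off-diagonal entries is non-zero. Shrinking the
chart and taking a square root of that entry, we can write
\[
N=\begin{pmatrix}uv&-u^2\\ v^2&-uv\end{pmatrix},
\]
where $u$ and $v$ are holomorphic and have no common zero. We put
\[
\lambda:=|v|^2-|u|^2,\qquad
n:=F\begin{pmatrix}|u|^2+|v|^2&2u\bar v\\
2\bar uv&|u|^2+|v|^2\end{pmatrix}F^*.
\]
The vector $n$ is a homogeneous form of the normal vector used in \cite{F} and
\cite{KU}.

\begin{lemma}\label{lem:face}
The vector $n$ is orthogonal to $f$, $f_x$ and $f_y$, and its $e_0$-component
$n_0$ is positive. Moreover,
\[
\langle df,df\rangle=\lambda^2|dz|^2,\qquad
\det(f_{xx}+f_{yy},f_x,f_y,f)=-2\lambda^4.
\]
\end{lemma}

\begin{proof}
Fix a point. By rotating $z$ and replacing $F$ by
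$F\operatorname{diag}(e^{i\theta},e^{-i\theta})$, we can multiply $u$ and $v$
by arbitrary constants of modulus one without changing $f$, $n$ or $\lambda$.
So we may assume that $u$ and $v$ are real at the point. We then apply an
element of $SL(2,\C)$ to make $F$ the identity there. From $f_z=Ne_3$ and
$f_{z\bar z}=Ne_3N^*$ we get
\begin{equation}\label{eq:frame}
\begin{gathered}
f=e_3,\qquad f_x=2uv\,e_0+(u^2+v^2)e_1,\qquad f_y=-\lambda e_2,\\
n=(u^2+v^2)e_0+2uv\,e_1,\qquad f_{xx}+f_{yy}=2\lambda(n-\lambda f).
\end{gathered}
\end{equation}
Since $(u^2+v^2)^2-(2uv)^2=\lambda^2$, the orthogonality and the two identities
follow. Also, $n$ is non-zero, timelike or lightlike, and future-pointing.
This property is invariant under $SL(2,\C)$, and it implies $n_0>0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.1 and Corollary 4.3]{KU}}]\label{thm:face}
If $f:M^2\to S^3_1$ is a CMC-1 face, then $M^2$ is orientable, and $f$ has a
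real analytic normal vector field on $M^2$ without zeros. Thus $f$ is a
co-orientable frontal.
\end{theorem}

\begin{proof}
On the regular set, let $\Delta$ be the Laplacian of the induced metric.
The $2$-form
\[
\omega(X,Y):=\det\bigl(\Delta f,df(X),df(Y),f\bigr)
\]
is defined without reference to a chart. By Lemma \ref{lem:face}, in every
adapted chart the metric is $\lambda^2|dz|^2$ and
$\omega=-2\lambda^2\,dx\wedge dy$. So the transition maps are conformal and
orientation-preserving at regular points. They thus satisfy the
Cauchy--Riemann equations on a dense set, and hence everywhere. Therefore the
adapted charts make $M^2$ a Riemann surface.

In each adapted chart, $n/n_0$ is a real analytic normal field. At a regular
point it is the only normal vector whose $e_0$-component is $1$. By density,
these fields agree on overlaps.
\end{proof}

\begin{remark}
The extension theorem \cite[Theorem 4.2]{KU} also follows. By \eqref{eq:frame},
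the unit normal $\nu=n/\lambda$ equals $f+\Delta f/2$, so it does not depend on
the chart. Its stereographic projection
$(\nu_1,\nu_2,\nu_3)/(1-\nu_0)=(n_1,n_2,n_3)/(\lambda-n_0)$ is analytic across
the singular set $\{\lambda=0\}$, because $n_0>0$.
\end{remark}

\section{Co-orientability of maxfaces}\label{sec:max}
Let $f:M^2\to\R^3_1$ be a maxface in the sense of \cite{UY}, or a map whose
lift to the orientation covering is one. Then its regular set is dense, and
$M^2$ is covered by charts $z$ in which $f=\Re F$. Here $F$ is a holomorphic
immersion into $\C^3$ whose derivative is null for the complex bilinear
extension of the metric of signature $(-,+,+)$. The following result is due to
Fujimori, Kokubu, Umehara and Yamada.

\begin{proposition}[{\cite[Proposition 5.2]{KU}}]
A maxface has a global real analytic normal vector field without zeros, whether
or not $M^2$ is orientable.
\end{proposition}

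\begin{proof}
The transition maps are conformal at regular points, hence everywhere, so they
are real analytic. Locally $F_z=\bigl(2uv,\,u^2+v^2,\,i(v^2-u^2)\bigr)$, where
$u$ and $v$ are holomorphic and have no common zero. The real vector
\[
n:=\bigl(|u|^2+|v|^2,\ 2\Re(u\bar v),\ 2\Im(u\bar v)\bigr)
\]
satisfies $\langle F_z,n\rangle=0$ and $n_0>0$. As in the proof of Theorem
\ref{thm:face}, the normal fields $n/n_0$ agree on overlaps.
\end{proof}

\appendix

\section{Zig-zag numbers as degrees}
The relation between zig-zag numbers and Maslov indices is known
(cf.\ \cite{SUY1} and \cite[Section 5]{SUY2}), and it does not involve the
Weingarten equation. We verify it here in our notation.

Let $f:M^2\to H^3$ be a front with a global unit normal field $\nu$. Let
$\gamma$ be a loop which meets the singular set only at cuspidal edges, and
transversally. The two sheets of a cuspidal edge bound a thin wedge, and $\nu$
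points into the wedge on one sheet and out of it on the other. Give a crossing
the sign $+1$ if $\gamma$ passes from the first sheet to the second, and $-1$
otherwise. Let $m$ be the sum of these signs.

The labels `zig' and `zag' are assigned in the same way, but with a normal
which is reversed at each crossing. So cancelling adjacent equal labels amounts
to cancelling adjacent opposite signs. After all cancellations $|m|$ labels
remain, and the zig-zag number of $\gamma$ is $|m|/2$.

\begin{proposition}
The degree of $\psi_0\circ\gamma$ is $-m$.
\end{proposition}

\begin{proof}
By the symmetry of the second fundamental form,
$|(df\pm i\,d\nu)\xi|^2=|df(\xi)|^2+|d\nu(\xi)|^2$ for complex tangent vectors
$\xi$. So $A:=(df+i\,d\nu)^{-1}(df-i\,d\nu)$ is unitary for this norm, and
$\det A=-\psi_0$. At regular points its eigenvalues are
$e^{2i\arctan\kappa_j}$. Its $(-1)$-eigenspace is the complexified kernel of
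$df$, which has dimension one at a cuspidal edge. Hence the degree counts, with
signs, the passages of a simple eigenvalue through $-1$, that is, of one
principal curvature through $\infty$.

Near a cuspidal edge, $f=\Phi(r,s^2,s^3)$ for a local diffeomorphism $\Phi$.
Let $\Phi_j$ be its partial derivatives, and put
$c:=\langle\Phi_3,\nu\rangle\ne0$. Then $\nu$ points out of the wedge exactly
where $cs>0$. From $\langle f_s,\nu\rangle=0$ we get
$2\langle\Phi_2,\nu\rangle=-3cs$, so
\[
\langle f_{ss},\nu\rangle=3cs+O(s^2),\qquad \langle f_s,f_s\rangle=O(s^2).
\]
Thus the unbounded principal curvature has the sign of $cs$. At a crossing of
sign $+1$ it jumps from $-\infty$ to $+\infty$, and the eigenvalue passes
through $-1$ clockwise. At a crossing of sign $-1$ the passage is
counterclockwise.
\end{proof}

The degree of $\psi_0\circ\gamma$ is defined for all loops and all co-orientable
fronts, and it is unchanged when either is deformed. It therefore also computes
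the zig-zag number obtained after a perturbation to general position. For
fronts in $S^3_1$ with timelike normal, the same argument applies, up to an
overall sign, with $f$ and $\nu$ exchanged.

\end{document}
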